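# Pushed hexagon fronts and the limit of marginal stability in a model of non-Boussinesq convection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when planar hexagon fronts in a generalized Swift–Hohenberg equation with quadratic coefficient $g_2$ outrun the prediction of marginal stability theory. Near onset, for fronts that are periodic and even in the transverse direction, there is a sharp threshold for $\epsilon/g_2^2$, which lies between $1/126$ and $1/18$. Below it, hexagonal seeds develop into a pushed front and keep its velocity, to leading order, for all time. This velocity remains of order $|g_2|$ as $\epsilon\to0$, while the marginal stability velocity vanishes. Above the threshold, no small localized solution exceeds the marginal stability velocity at leading order. We also give explicit velocity bounds for arbitrary nuclei in the plane.

---

A local disturbance of an unstable fluid layer spreads behind a front, and marginal stability theory [1] predicts the velocity of this front from the linearized equations alone. In a non-Boussinesq fluid the front leaves hexagons behind, as in the experiments of Bodenschatz et al. [2]. Xi, Viñals and Gunton [3] simulated this process with a generalized Swift–Hohenberg equation. At one parameter value they measured a velocity close to the predicted one. Later formal and numerical studies of amplitude equations [4–6] indicated that, closer to onset, the hexagons push the front to a higher velocity.

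Rigorous work has constructed hexagon fronts for whole ranges of velocities [7,8], without deciding which one occurs. Hilder and Jansen [8] note that no selection theory is available for these fronts, which are not steady in any frame. Collet and Eckmann [9] proved the marginal stability upper bound for the cubic equation in one dimension. Avery, Carter and de Rijk [10] proved selection of a pushed pattern-forming front in the FitzHugh–Nagumo system, where the front is steady in the moving frame. In this letter we prove that the transition to pushed hexagon fronts occurs in the model of ref. [3] itself, which has no comparison principle and is not variational.

The model, without sidewall forcing, is

$$\partial_t\psi=\big[\epsilon-(\nabla^2+1)^2-\psi^2\big]\psi+g_2\,\psi\nabla^2\psi,\qquad \epsilon\ge0 .\tag{1}$$

Write $g=|g_2|$ and $\sigma(\nu)=\epsilon+4\nu^2+8\nu^4$. The marginal stability velocity is $v_{MS}=\inf_{\nu>0}\sigma(\nu)/\nu=4\sqrt\epsilon\,(1+O(\epsilon))$.

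To describe a flat side of a hexagonal patch, we take $\psi$ even in $y$ with period $\ell=4\pi/\sqrt3$. Put

$$\delta^2=\max(\epsilon,g^2/12),\qquad r=\epsilon/\delta^2,\qquad q=g/(\sqrt{12}\,\delta).$$

Thus $r=\min(1,12\epsilon/g^2)$, $q\le1$, and $q=1$ when $r<1$. Setting $\psi=\pm\delta u/\sqrt3$, with the sign opposite to that of $g_2$, gives

$$\partial_tu=\delta^2ru-(\nabla^2+1)^2u-\delta^2\big(2q\,u\nabla^2u+\tfrac13u^3\big).\tag{2}$$

We use the slow variables $X=\delta x$ and $T=\delta^2t$, and write $u(T)$ for the solution at slow time $T$. Initial data have uniformly continuous derivatives up to order two. Our norms are

$$\|u\|_\lambda=\max_{|\alpha|\le2}\ \sup\, e^{\lambda\delta x}|\partial^\alpha u|,\qquad \|u\|=\|u\|_0 .$$

A pair of envelopes $V=(a,b)$ defines the pattern

$$\mathcal PV=a(X)e^{ix}+2b(X)e^{-ix/2}\cos(\sqrt3y/2)+\text{c.c.}$$

The associated amplitude equations are

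$$\begin{aligned}a_T&=4a''+ra+4q\bar b^2-a(|a|^2+4|b|^2),\\ b_T&=b''+rb+4q\bar a\bar b-b(2|a|^2+3|b|^2).\end{aligned}\tag{3}$$

For real $V$ and $q=1$ we write them as $V_T=DV''+F(V)$, with $D=\mathrm{diag}(4,1)$, and call this the real system. Hexagons correspond to $H=h\mathbf 1$, where $\mathbf 1=(1,1)$ and $h=(2+\sqrt{4+5r})/5\in[\frac45,1]$. Vector inequalities are componentwise.

Call $c>4\sqrt r$ *admissible* if

$$DW''+cW'+F(W)=0\tag{4}$$

has a solution on $X>0$ with $0\le W\le H$, $W(0)=H$ and $W(\infty)=0$. Let $C(r)$ be the infimum of the admissible values.

The front position is $x_f(t)=\sup\{x:\max_y|u|\ge1\}$. Let $v^+$ and $v^-$ be the upper and lower limits of $x_f(t)/t$ as $t\to\infty$. A *seed* is a smooth, compactly supported pair $V_0=(a_0,b_0)$ with $0\le V_0\le H$ and $b_0\not\equiv0$. When $r=0$ we also require $V_0=H$ on an interval of length $L_0$, a constant fixed in (iii).

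**Theorem 1.** *There is a number $r_c$, with $\frac43(7-4\sqrt3)\le r_c\le\frac23$, such that $C(r)=4\sqrt r$ for $r_c\le r\le1$, while for $0\le r<r_c$*

$$C(r)>4\sqrt r,\qquad \frac{4+3r}{2\sqrt3}\le C(r)<2\sqrt{r+2}.$$

*Fix $r_0\in[0,1]$ and $M,\eta>0$.*

*(a) There is $\delta_0>0$ such that, if $\delta<\delta_0$ and $|r-r_0|<\delta_0$, every solution of (2) with $\|u(0)\|\le M$ and $\|u(0)\|_1<\infty$ is global and satisfies $v^+\le(C(r_0)+\eta)\delta$.*

*(b) Let $r_0<r_c$, $C=C(r_0)$ and $\lambda=C/8$. For $r=r_0$ and $c=C$, Eq. (4) has a decreasing solution $\Phi$ on $\mathbb R$ joining $H$ to $0$. For every seed $V_0$ at $r_0$ there is $\delta_0>0$ such that, if*

$$\delta<\delta_0,\quad |r-r_0|<\delta_0,\quad \|u(0)\|\le M,\quad \|u(0)-\mathcal PV_0\|_\lambda<\delta_0,$$

*then $|v^\pm-C\delta|\le\eta\delta$. At every large time, some translate of $u$ in $x$ is within $\eta$ of $\mathcal P\Phi$ in the norm $\|\cdot\|_\lambda$.*

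In the original variables, the pushed velocity is at least $g/3+3\epsilon/g$ to leading order. For small fixed $g$, its ratio to $v_{MS}$ therefore diverges as $\epsilon\to0$.

The second result needs no symmetry and no asymptotics.

**Theorem 2.** *Let $\nu>0$ and $g^2\le16\nu^2/(9+91\nu^2)$. Let $\psi$ solve (1) on $\mathbb R^2$ with smooth, compactly supported data. For every unit vector $\hat n$, as long as the solution exists,*

$$\|e^{\nu\hat n\cdot\vec x}\psi(t)\|_{L^2}\le e^{\sigma(\nu)t}\|e^{\nu\hat n\cdot\vec x}\psi(0)\|_{L^2}.$$

*Hence no nucleus spreads faster than $\sigma(\nu)/\nu$. In particular, $v_{MS}$ is an exact upper bound when $g^2\le4\epsilon/(9+37\epsilon)$.*

Several of our tools are classical: monotone constructions of fronts [11], exponential weights [12], the barriers of Fife and McLeod and of Rothe [13], weighted energies behind a front [14], and attractivity of Ginzburg–Landau modulations [15]. The step that carries the result to infinite time is a rigidity property of the complex equations (3), proved in (ii). Below, $K$ denotes constants independent of $\delta$, and $K_\tau$ may also depend on a slow time $\tau$.

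**i) Fronts of the amplitude equations.** On $[0,1]^2$ the off-diagonal entries of $F'$ are $8b(1-a)$ and $4b(1-a)$. They are nonnegative, so the real system obeys the comparison principle there. If $F(a,b)=0$ and $b\ne0$, eliminating $b^2$ gives $(a-4)(5a^2-4a-r)=0$. The zeros of $F$ in this square are therefore $0$, the rolls $(\sqrt r,0)$, and $H$. We also have

$$F(z\mathbf 1)=(rz+4z^2-5z^3)\mathbf 1,\qquad F'(H)\mathbf 1=(4h-10h^2)\mathbf 1<0 .$$

For a bounded complex solution of (3), the pair $(|a|,|b|)$ is a subsolution of the real system. Where $|a|\ge1$ its reaction term is at most $|a|-|a|^3$. That of $|b|$ is always at most $3|b|-3|b|^3$. Scalar comparison gives

$$|a|,\,|b|\le1+(2T)^{-1/2}\tag{5}$$

after a time $T$. A bounded solution defined for all negative times thus has $|a|,|b|\le1$. Comparison with the solution $z(T)\mathbf 1$, $z(0)=1$, improves this to $|a|,|b|\le h$.

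For $c>4\sqrt r$ put $\lambda=c/8$ and $\kappa=c^2/16-r>0$. Let $B(X,T)$ be a bounded matrix with nonnegative off-diagonal entries. Suppose that $Bw\le(r+\kappa/2)w$ on a half-line in $X$, for a constant vector $w>0$. Then $e^{-\kappa T/2-\lambda X}w$ is a supersolution there of $z_T=Dz''+cz'+Bz$. Starting the comparison in the remote past gives the following.

*Tail principle.* A subsolution on this half-line for all $T\le0$, which is at most $Ke^{-\lambda X}w$ and is nonpositive at the endpoint, is nonpositive.

This includes stationary subsolutions. With $w=\mathbf 1$, it applies to the difference of two real solutions wherever both are near $0$ or both are near $H$. Choose $\theta\in(0,h)$ so that $F'\mathbf 1\le(r+\kappa/2)\mathbf 1$ on $[0,\theta]^2$. The same $\theta$ can be used for all nearby $c$.

**Lemma 1.** *(A) If $c>C(r)$, there are $c'<c$ and $K$ such that any subsolution of the real system with $0\le V\le H$ and $V(0)\le Ne^{-\lambda X}\mathbf 1$ satisfies $V(T)\le KNe^{-\lambda(X-c'T)}\mathbf 1$.*

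*(B) If $C=C(r)>4\sqrt r$, Eq. (4) with $c=C$ has a solution $\Phi=(a_*,b_*)$ joining $H$ to $0$, with $\Phi'<0$. It and its derivatives are $O(e^{-\lambda_1X})$ at $+\infty$ for some $\lambda_1>C/8$.*

*(C) The statements of Theorem 1 about $C(r)$ and $r_c$ hold.*

*Proof.* In the frame of velocity $c$, solve the real system on $X>0$ with boundary value $H$ and zero initial data. The solution increases in time to the minimal solution $W_c$ of (4) with $W_c(0)=H$. By comparison, $W_c$ is nonincreasing in $X$ and in $c$. Also, $c$ is admissible exactly when $W_c(\infty)=0$.

Large $c$ are admissible, since $He^{-\lambda X}$ is then a supersolution. Hence every $c>C(r)$ is admissible. Comparison also gives

$$W_c(X_0)\le\theta\mathbf 1\ \Longrightarrow\ W_c(X)\le\theta e^{-\lambda(X-X_0)}\mathbf 1\quad\text{for }X\ge X_0.\tag{6}$$

(A) Let $c$ be admissible, $W=W_c$, and $L=D\partial_X^2+c\partial_X+F'(W)$. The function $U=-W'$ solves $LU=0$. It is positive on $[0,\infty)$ by the strong maximum principle and Hopf's lemma. So $L$ obeys the maximum principle on $[0,R]$, and

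$$LZ_R=-e^{-\lambda X}\mathbf 1,\qquad Z_R(0)=Z_R(R)=0$$

has a solution $Z_R\ge0$.

We claim that $m_R=\sup e^{\lambda X}|Z_R|$ stays bounded as $R\to\infty$. Fix $R_0>0$ with $W(R_0)\le\theta\mathbf 1$. If $m_R>2/\kappa$, the supremum is attained in $[0,R_0]$. Were $m_R$ unbounded, $Z_R/m_R$ would have a nonzero limit $Y\ge0$ with $LY=0$, $Y(0)=0$ and $Y=O(e^{-\lambda X})$. Take the least $k$ with $Y\le kU$ on $[0,R_0]$. The tail principle extends this inequality to all $X>0$. One component then touches at an interior point, so it coincides with that of $kU$. This is false at $X=0$.

We thus obtain $Z$ with $LZ=-e^{-\lambda X}\mathbf 1$, $Z(0)=0$ and $0<Z\le Ke^{-\lambda X}\mathbf 1$ for $X>0$. The tail principle, applied to $ke^{-\lambda X}\mathbf 1-Z$ with $k$ small, gives $Z\ge ke^{-\lambda X}\mathbf 1$ for $X\ge R_0$.

For small $\omega>0$ put $\widehat W=W+\omega Z$ and $c'=c-\omega^2$. Then $\widehat W\le H$, because $W'(0)<0$, and

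$$D\widehat W''+c'\widehat W'+F(\widehat W)=-\omega e^{-\lambda X}\mathbf 1+O(\omega^2e^{-\lambda X})\le0 .$$

Extended by $H$ to $X<0$, this is a supersolution comparable to $\min(1,e^{-\lambda X})\mathbf 1$. Comparison with its translates proves (A). It also shows that $c'$ is admissible, so $C(r)$ itself is not.

(B) Let $X_c$ be the point where the larger component of $W_c$ equals $\theta$. If $X_c$ stayed bounded as $c\downarrow C$, then (6) would make $C$ admissible. Hence $X_c\to\infty$. A limit $\Phi$ of $W_c(\cdot+X_c)$ is a nonzero, nonincreasing solution on $\mathbb R$. It is $O(e^{-\lambda X})$, with $\lambda=C/8$.

This $\lambda$ lies strictly between the roots of $4\mu^2-C\mu+r$, and also between those of $\mu^2-C\mu+r$. Linear asymptotics therefore give $b_*=O(e^{-\mu X})$ for some $\mu>C/2$, and $a_*=O(e^{-\lambda_1X})$ for some $\lambda_1>\lambda$.

If $b_*\equiv0$, multiplying the first equation by $e^{\lambda X}$ gives $\int e^{\lambda X}a_*(\kappa+a_*^2)=0$, which is impossible. So $\Phi(-\infty)=H$. The strong maximum principle gives $\Phi'<0$.

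(C) When $\Phi$ exists, multiplying its second equation by $e^{CX/2}$ gives

$$\int e^{CX/2}b_*\big(r+4a_*-2a_*^2-3b_*^2-C^2/4\big)=0 .$$

Thus $C^2<4(r+2)$. Together with $C>4\sqrt r$, this forces $r<2/3$.

By (A), a positive traveling subsolution below $H$, with velocity $c_1$ and tail $O(e^{-c_1X/8})$, forces $C(r)\ge c_1$. Take

$$k=\tfrac2{\sqrt3},\qquad c_1=k+\tfrac rk,\qquad s=\frac1{1+e^{kX}},\qquad S=(S_1,S_2)=\Big(\tfrac23,\tfrac4{3\sqrt3}\Big)s .$$

Then $S\le H$, and $s'=-ks(1-s)$ gives

$$DS''+c_1S'+F(S)=\Big(S_1\big[4-\tfrac{100}9s+\tfrac{212}{27}s^2+rs\big],\ S_2\,rs\Big).$$

This is nonnegative, since the quadratic $4-\frac{100}9s+\frac{212}{27}s^2$ has discriminant $-176/81$. So $C(r)\ge c_1=(4+3r)/(2\sqrt3)$, which exceeds $4\sqrt r$ for $r<\frac43(7-4\sqrt3)$.

Finally, suppose $C(r)>4\sqrt r$. The front $\Phi$ is a subsolution for larger $r$, so the strict inequality persists slightly above $r$. For $0<\rho<1$, the function $\rho\Phi(\rho X)$ is a subsolution for the parameter $\rho^2r$, with velocity $\rho C(r)$. It lies below the corresponding $H$, because $h/\sqrt r$ decreases with $r$. The set where $C(r)>4\sqrt r$ is therefore an interval $[0,r_c)$. ∎

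**ii) Rigidity of the pushed front.** Here and in (iii), $r<r_c$, $q=1$ and $c=C=C(r)$. Equations (3) have the family of fronts

$$\Phi_{s,\varphi}=\big(e^{i\varphi}a_*(X-s),\ e^{-i\varphi/2}b_*(X-s)\big).$$

With $|V|=\max(|a|,|b|)$, define

$$\operatorname{dist}V=\inf_{s,\varphi}\ \sup_X\, e^{\lambda(X-s)}|V-\Phi_{s,\varphi}| .$$

This distance permits perturbations of order one far behind the front. They are the main difficulty, since they could invade the hexagons and overtake the front.

**Lemma 2.** *There is $\eta_*>0$ such that any bounded complex solution of (3) for $T\le0$, with $\operatorname{dist}V(T)\le\eta_*$ at $T=-1,-2,\dots$, equals $\Phi_{s+CT,\varphi}$ for some $s,\varphi$.*

*Proof.* We first treat the linearized problem, then the wake, and then combine the two.

*Linearization.* Let $p=V-\Phi$ in the moving frame. The linearized equations split into two real blocks $L=D\partial_X^2+C\partial_X+B$. For $\operatorname{Re}p$ we have $B=F'(\Phi)$. For $(\operatorname{Im}p_1,-\operatorname{Im}p_2)$ we have

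$$B=\begin{pmatrix}r-a_*^2-4b_*^2&8b_*\\4b_*&r-4a_*-2a_*^2-3b_*^2\end{pmatrix}.$$

Both matrices have positive off-diagonal entries. The blocks have positive null vectors $U=-\Phi'$ and $U=(a_*,b_*/2)$. The tail principle holds on both half-lines $|X|\ge R_0$, with $w=\mathbf 1$ and $w=(1,\frac12)$ respectively.

Work in the norm $\sup e^{\lambda X}|p|$. Subtracting a large, compactly supported scalar potential from $L$ makes $e^{-\kappa T/2-\lambda X}w$ a supersolution everywhere. This perturbation is relatively compact. So the spectrum of the sectorial operator $L$ in $\operatorname{Re}\mu>-\kappa/2$ consists of isolated eigenvalues of finite multiplicity.

Suppose $Lp=\mu p$ with $\operatorname{Re}\mu\ge0$. By Kato's inequality, $(|p_1|,|p_2|)$ is a subsolution. Take the least multiple of $U$ that dominates it on $[-R_0,R_0]$. By the tail principle this multiple dominates everywhere, and by the strong maximum principle the two coincide. Equality in Kato's inequality then forces $\mu=0$ and $p\propto U$. The same touching argument excludes $Lp=U$.

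Hence, for some $\gamma>0$, the linearized flow is a bounded projection onto the tangent plane of $\{\Phi_{s,\varphi}\}$, plus an operator of norm at most $Ke^{-\gamma T}$.

*The wake.* The difference of two bounded solutions solves a linear parabolic system with bounded coefficients. Its weighted norm therefore grows by at most $K_\tau$ in time $\tau$, and it controls the weighted norm of the derivative one time unit later. Thus

$$\eta:=\sup_{T\le0}\operatorname{dist}V(T)\le K\eta_* .$$

Suppose $\eta>0$. At each integer time choose a front within $2\eta$ of $V$. Since $\Phi$ is strictly decreasing, consecutive positions differ by $C+o(1)$ as $\eta\to0$. Their linear interpolation $s(T)$ therefore has $s'\ge C/2=4\lambda$.

Equations (3) are a gradient system with energy density $e=4|a'|^2+2|b'|^2+\Pi-\Pi(H)$, where

$$\Pi=-r(|a|^2+2|b|^2)-8\operatorname{Re}(ab^2)+\tfrac12|a|^4+4|a|^2|b|^2+3|b|^4 .$$

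Replacing $a,b$ by their moduli does not increase $\Pi$. The square $[0,h]^2$ is invariant under $\dot V=F(V)$, so the minimum of $\Pi$ on it is at a zero of $F$. The values there are $0$, $-r^2/2$ and $\Pi(H)=4h^3-\frac{15}2h^4<-1$. Hence $\Pi\ge\Pi(H)$ on the range of $V$. Moreover,

$$e_T=\partial_X\,2\operatorname{Re}(4a'\bar a_T+2b'\bar b_T)-2|a_T|^2-4|b_T|^2 .$$

For a weight $\chi\ge0$, Young's inequality gives

$$\frac d{dT}\int\chi e\le\int\big(\chi_T+2\chi_X^2/\chi\big)e .\tag{7}$$

Define $R$ and $\beta$ by

$$\beta=\eta e^{\lambda R}=\sup_{X\le2-R}\big(|\Phi-H|+|\Phi'|\big).$$

As $\eta\to0$, we have $R\to\infty$ and $\beta\to0$. Put $Y=X-s(T)+R$. On the strip $0\le Y\le1$, both $V'$ and the distance from $V$ to a phase-shifted hexagon are $O(\beta)$. So $e\le K\beta^2$ there.

Take $\chi=\zeta(Y)^2e^{\lambda Y}$, with $\zeta$ smooth, $\zeta=1$ for $Y\le0$ and $\zeta=0$ for $Y\ge1$. For $Y<0$ the bracket in (7) is $(2\lambda^2-\lambda s')\chi\le-2\lambda^2\chi$. So $E=\int\chi e$ obeys $E'\le-2\lambda^2E+K\beta^2$. Since $E$ is bounded for $T\le0$, it follows that $E\le K\beta^2$. The Cauchy–Schwarz inequality now gives

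$$|V-V|_{Y=0}|\le K\beta e^{-\lambda Y/2}\qquad(Y\le0).\tag{8}$$

*Contraction.* At any time $T_0\le-\tau$ choose a front within $2\eta$ of $V$. Let $p$ be the difference from this traveling front, in its own frame. During the next $\tau$ time units, $|p|\le K_\tau\eta e^{-\lambda X}$. By (8), we also have $|p|\le K_\tau\beta e^{-\lambda(X+R)/2}$ for $X\le-R$. Using the first bound for $X\ge-R$ and the second for $X\le-R$,

$$\sup_Xe^{\lambda X}|p|^2\le K_\tau\beta\eta .$$

The nonlinear remainder is $O(|p|^2)$. Apply Duhamel's formula, and absorb the projection onto the tangent plane into $s$ and $\varphi$, with error $O(\eta^2)$. The result is

$$\operatorname{dist}V(T_0+\tau)\le\big(Ke^{-\gamma\tau}+K_\tau\beta+K\eta\big)\eta .$$

Choose $\tau$ large and then $\eta_*$ small. The right side is then at most $\eta/2$ for every $T_0\le-\tau$, a contradiction. So $V$ is a front at every time, and uniqueness for (3) completes the proof. ∎

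**iii) Growth of a seed.**

**Lemma 3.** *The solution of the real system that starts from a seed satisfies $\inf_T\operatorname{dist}V(T)=0$.*

*Proof.* In the frame of velocity $C$, put

$$Y=X\mp s(T),\qquad z=\omega e^{-\kappa T/4-\lambda Y},\qquad s'=K_1\omega e^{-\kappa T/4}.$$

Let $V^\pm$ be $\Phi(Y)\pm z\mathbf 1$, with each component truncated to $[0,h]$. For large $R$ and small $\omega$, every untruncated component satisfies

$$\pm\big(F_i(V^\pm)-F_i(\Phi)\big)\le(r+\kappa/2)z\qquad(|Y|\ge R).$$

For $Y\ge R$ this holds because $F'(0)=rI$. For $Y\le-R$ and small $z$ it follows from $F'(H)\mathbf 1<0$ and cooperativity near $H$. For $Y\le-R$ and $z$ not small, only the minus sign occurs. In that case $F(\Phi)$ is near zero and $V^-$ is near the segment from $0$ to $H$, on which $F\ge0$.

For $|Y|\le R$ the left side is at most $Kz$. Substituting $V^\pm$ into the equation and multiplying the residual by $\pm1$, we find it to be at least

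$$s'|\Phi_i'|+\big(r+\tfrac34\kappa-\lambda s'\big)z\mp\big(F_i(V^\pm)-F_i(\Phi)\big).$$

This is nonnegative if $K_1$ is large and then $\omega$ is small. Truncated components satisfy the required inequality by cooperativity. Thus $V^+$ is a supersolution and $V^-$ is a subsolution.

A translate of $V^+(0)$ lies above the seed. The function $V^-(0)$ is compactly supported and strictly below $H$. For $r=0$, let $L_0$ be the length of an interval containing its support; a translate of $V^-(0)$ then lies below the seed.

For $r>0$ we have $b_T\ge b''+rb-3b^3$ in the laboratory frame. Nonzero nonnegative solutions of the corresponding equation tend to $\sqrt{r/3}$ locally uniformly [16]. Every limit of $V$ as $T\to\infty$ therefore dominates the solution of $\dot V=F(V)$ starting from $(0,\sqrt{r/3})$, which increases to $H$. So $V\to H$ locally uniformly, and $V$ eventually lies above $V^-(0)$.

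In the moving frame, a limit $V^\infty$ of time translates of $V$ is consequently trapped between two translates of $\Phi$ for all $T\in\mathbb R$. Let $s_0$ be the least number with $V^\infty\le\Phi(X-s_0)$ for all $T$. Choose $R$ so that both functions are near $H$ for $X\le-R$ and near $0$ for $X\ge R$.

If their gap had a positive lower bound on $|X|\le R$, we could decrease $s_0$ there, and the tail principle would preserve the inequality outside. So the gap tends to zero along some sequence of points in this strip. By the strong maximum principle, $\Phi(X-s_0)$ is then a locally uniform limit of $V$ along a sequence of times tending to infinity. The bounds $0\le V\le V^+$ make the convergence hold in the weighted norm. ∎

**iv) Fronts of the Swift–Hohenberg equation.** Let $G_t$ be the kernel of $e^{-t(\nabla^2+1)^2}$ on the cylinder. For $\lambda\ge0$, $\gamma>0$, $|\alpha|\le2$ and small $\delta$,

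$$\|e^{\lambda\delta x}\partial^\alpha G_t\|_{L^1}\le K(1+t^{-|\alpha|/4})\,e^{(4\lambda^2+\gamma)T}.\tag{9}$$

Let $k$ run over the six vectors $(\pm1,0)$ and $(\pm\frac12,\pm\frac{\sqrt3}2)$. Let $\Gamma_k$ be the heat kernel of $\partial_T=4k_x^2\partial_X^2$. For fixed $T>0$, as $\delta\to0$,

$$\partial^\alpha G_t-\frac\delta\ell\sum_k(ik)^\alpha\,\Gamma_k(\delta x,T)\,e^{ik\cdot\vec x}\longrightarrow0\quad\text{in }L^1.\tag{10}$$

For $t\le1$, (9) is the usual parabolic estimate. For $t\ge1$ put $\nu=\lambda\delta$. The Fourier transform of $e^{\nu x}G_t$ is $e^{tm(\xi)}$, where

$$\operatorname{Re}m=4\nu^2+8\nu^4-(|\xi|^2-1-3\nu^2)^2-4\nu^2\xi_y^2 .\tag{11}$$

Since $\xi_y\in\frac{\sqrt3}2\mathbb Z$, everything outside fixed neighborhoods of the six vectors is exponentially small. Near each vector, $\operatorname{Re}m$ has a nondegenerate maximum in $\xi_x$ at some $\xi_0$, and $|\partial m/\partial\xi_x|\le K(|\xi_x-\xi_0|+\nu)$. The inequality $\|f\|_{L^1}^2\le K\|\hat f\|_{L^2}\|\hat f'\|_{L^2}$ bounds this contribution by $K(1+\nu\sqrt t)^{1/2}e^{(4\nu^2+8\nu^4)t}$, which proves (9). The same inequality, with dominated convergence in the variable $(\xi_x-k_x)/\delta$, proves (10).

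Let $S(T)$ be the linear flow of (2). By (9) and Duhamel's formula, $\|u(0)\|\le M$ implies $\|u\|\le KM$ up to a slow time $\tau_M>0$ independent of $\delta$. While $\|u\|$ stays bounded, the same formula gives, for $T\le\tau$,

$$\|u(T)\|_\lambda\le K_\tau\|u(0)\|_\lambda,\qquad \|u(T)-S(T)u(0)\|_{2\lambda}\le K_\tau\|u(0)\|_\lambda^2 .\tag{12}$$

It also gives $\|u(T)-S(T)u(0)\|\le K(T+\delta)$ for $T\le1$.

**Lemma 4.** *Let $\delta_n\to0$ and $(r_n,q_n)\to(r,q)$. Let $u_n$ solve (2), with $\|u_n\|$ uniformly bounded on a slow time interval or on an increasing sequence of intervals. Along a subsequence there is a bounded solution $V$ of (3) such that $u_n-\mathcal PV\to0$ in $C^2$ on every set $|\delta_nx|\le R$. The convergence is locally uniform in $T$ away from the initial time. If $u_n(0)-\mathcal PV_0\to0$ in this sense at the initial time $0$, then $V(0)=V_0$.*

*Proof.* Regard the $y$-averages of $e^{-ix}u_n$ and $e^{ix/2}\cos(\sqrt3y/2)u_n$ as functions of $X$. For a test function $\phi$,

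$$(\nabla^2+1)^2\big[\phi(\delta x)e^{-ik\cdot\vec x}\big]=\big[-4k_x^2\delta^2\phi''+O(\delta^3)\big]e^{-ik\cdot\vec x}.\tag{13}$$

Their integrals against $\phi$ are therefore equi-Lipschitz in $T$. A subsequence converges weakly-$*$ to a bounded $V(T)$, locally uniformly in $T$ and including the initial time.

Apply (10) to $S(\tau)u_n(T-\tau)$. It shows that $u_n(T)$ is locally within $K\tau+o(1)$ of $\mathcal P[e^{\tau D\partial_X^2}V(T-\tau)]$ in $C^2$. Taking weak limits, $V(T)$ is uniformly within $K\tau$ of $e^{\tau D\partial_X^2}V(T-\tau)$. Letting $\tau\to0$ gives the stated convergence, with derivatives of $\mathcal PV$ acting only on the trigonometric factors.

In particular $\nabla^2u_n+u_n\to0$ locally, and we can pass to the limit in the nonlinear terms. Testing (2) with the functions in (13) yields the weak form of (3). Hence $V$ is smooth, and derivatives of the envelopes contribute only $O(\delta_n)$. ∎

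For each $M$ there is $M'$ such that $\|u(0)\|\le M$ implies $\|u(T)\|\le M'$ for all $T$, when $\delta$ is small. To see this, take $M'$ larger than both $KM$ and $6(1+(2\tau_M)^{-1/2})$. Otherwise there is a sequence of solutions with $\delta_n\to0$ that first reach $M'$ at times beyond $\tau_M$. Center them where the norm is nearly attained, and apply Lemma 4 to the preceding interval of length $\tau_M$. Since $\mathcal PV$ and its derivatives are bounded by $6|V|+o(1)$, this contradicts (5). These solutions are therefore global.

*Proof of Theorem 1(a).* We may assume $\eta\le1$. Put $c=C(r_0)+\eta$ and $\lambda=c/8<1$. We claim that, for a suitable $\tau$, all small $\delta$ and $|r-r_0|$, and all large $T$,

$$\|u(T+\tau)\|_\lambda\le e^{\lambda c\tau}\|u(T)\|_\lambda .\tag{14}$$

Take a sequence violating this, with $\delta_n\to0$, $r_n\to r_0$ and $T_n\to\infty$. Translate time so that $T_n$ becomes $0$, and space so that $\|u_n(0)\|_\lambda=1$. The limit $V$ from Lemma 4 exists for all $T\le\tau$. Its moduli are thus at most $h$, and $|V(0)|\le e^{-\lambda X}$.

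We bound the weighted norm of $u_n(\tau)$ in three regions.

- For $|X|\le R$, Lemma 1(A) gives $Ke^{\lambda c'\tau}+o(1)$.
- For $X\le-R$, it is at most $M'e^{-\lambda R}$.
- For $X\ge R$, (9) and (12) give $Ke^{(\lambda c-\kappa/2)\tau}+K_\tau e^{-\lambda R}$, because $r_0+4\lambda^2=\lambda c-\kappa$.

The constants $K$ do not depend on $\tau$ or $R$. For $\tau$ chosen large at the outset, and then $R$ large, all three bounds are strictly below $e^{\lambda c\tau}$. This proves (14). Iteration and (12) give $\|u(T)\|_\lambda=O(e^{\lambda cT})$, so $v^+\le c\delta$. ∎

*Proof of Theorem 1(b).* Put $d(u)=\inf_{x_0}\|u(\cdot+x_0)-\mathcal P\Phi\|_\lambda$. A translation in $x$ changes $\varphi$ modulo $4\pi$ and changes $s$ by $\delta$ times its length. So every $\mathcal P\Phi_{s,\varphi}$ is a translate of $\mathcal P\Phi$ up to $O(\delta)$. Fix a small $\eta_1\le\eta_*$.

We claim that there are $N$ and $\delta_0$ with the following property, for $\delta,|r-r_0|<\delta_0$ and $\|u\|\le M'$. If $d(u)<\eta_1$ at $N$ consecutive integer times, then $d(u)<\min(\eta,\eta_1)$ throughout the next unit interval. Moreover, on that interval $\delta x_f$ differs by at most $\eta$ from uniform motion with velocity $C$.

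Suppose not. Take counterexamples with $N_n\to\infty$, $\delta_n\to0$ and $r_n\to r_0$, and let the last interval be $[-1,0]$. Let $s_n^j$ be the slow position of a front within $\eta_1$ of $u_n(-j)$, with $s_n^1=0$.

The differences $s_n^j-s_n^{j+1}$ are bounded above by (12), since $u_n(-j)$ is of order one near $s_n^j$. They are also bounded below as $n\to\infty$. Indeed, the limit centered at $s_n^{j+1}$ is near a front at time $-j-1$, so it is still of order one at that place at time $-j$.

The limit $V$ from Lemma 4 therefore satisfies $\operatorname{dist}V(-j)\le\eta_1$ for all $j\ge1$. By Lemma 2 it is a front. After a further translation, $V=\Phi(X-CT)$.

On $-1\le T\le0$, the convergence holds in $\|\cdot\|_\lambda$. Only the region $X\ge R$ needs an argument. For fixed $j$ and large $n$ we have $\|u_n(-j)\|_\lambda\le Ke^{-\lambda Cj}$. Starting (9) and (12) at time $-j$ bounds the weighted norm on $X\ge R$ by

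$$Ke^{-\kappa j/2}+K_je^{-\lambda R}.$$

This is arbitrarily small for large $j$ and then large $R$. So is the weighted tail of $\Phi$, by Lemma 1(B). Thus $d(u_n)\to0$ uniformly on $[-1,0]$. Also $\delta_nx_f\to X_1+CT$, where $X_1$ is the unique point with $2a_*+4b_*=1$. This contradiction proves the claim.

It remains to produce the first $N$ times. Let $V$ now be the solution from the seed. By Lemma 3 and continuous dependence, $\operatorname{dist}V<\eta_1/7$ at some $N$ consecutive positive integer times. As $\delta_0\to0$, Lemma 4 gives local convergence of $u$ to $\mathcal PV$ at those times.

The weighted tails are uniformly small. The term $S(T)\mathcal PV_0$ and the remainder in (12) are bounded in $\|\cdot\|_{2\lambda}$, while $S(T)(u(0)-\mathcal PV_0)\to0$ in $\|\cdot\|_\lambda$. So $d(u)<\eta_1$ at these $N$ times when $\delta_0$ is small. The claim now applies inductively for all later times, and summing the displacements gives $|v^\pm-C\delta|\le\eta\delta$. ∎

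**v) Nuclei in the plane.** We prove Theorem 2. The weighted $L^2$ method is that of ref. [9]; the new point is the control of the quadratic term. In this part $\|\cdot\|_2$ is the norm of $L^2(\mathbb R^2)$. Take $\hat n$ along $x$ and put

$$\rho=e^{-\nu x},\quad \psi=\rho w,\quad k^2=1+3\nu^2,\quad f=(\nabla^2+k^2)w,\quad Q=\|f\|_2^2+4\nu^2\|w_y\|_2^2 .$$

The solution decays faster than any exponential, so (11) gives

$$\tfrac12\tfrac d{dt}\|w\|_2^2=\sigma(\nu)\|w\|_2^2-Q-\|\rho w^2\|_2^2+g_2J,\tag{15}$$

where, after an integration by parts,

$$J=\int w^2\nabla^2(\rho w)=\int\rho w^2f-\big(1+\tfrac83\nu^2\big)I,\qquad I=\int\rho w^3 .$$

Shift by half a wavelength: let $\tilde w(x,y)=w(x+\pi/k,y)$ and $\mu=e^{\nu\pi/k}$. Then

$$(1+\mu)I=\int\rho\,(w+\tilde w)(w^2-w\tilde w+\tilde w^2).$$

Since $\|\rho\tilde w^2\|_2=\mu\|\rho w^2\|_2$ and $1+\sqrt\mu+\mu\le\frac32(1+\mu)$, we get $|I|\le\frac32\|w+\tilde w\|_2\|\rho w^2\|_2$.

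The product formula for the cosine gives $|\cos(\pi s/2)|\le\min(1,|1-s^2|)$. Hence

$$|1+e^{i\pi\xi_x/k}|\le2k^{-2}\big|k^2-|\xi|^2\big|+2k^{-1}|\xi_y| .$$

By Plancherel's theorem and $1+\frac83\nu^2\le k^2$,

$$|J|\le\big(4\|f\|_2+3k\|w_y\|_2\big)\|\rho w^2\|_2\le\frac{\sqrt{9+91\nu^2}}{2\nu}\,Q^{1/2}\|\rho w^2\|_2 .$$

The hypothesis on $g$ makes $g|J|\le Q+\|\rho w^2\|_2^2$, and (15) gives the stated bound. It follows that $\int_{x>vt}\psi^2$ decays exponentially for every $v>\sigma(\nu)/\nu$.

The minimizer of $\sigma(\nu)/\nu$ satisfies $\epsilon=4\nu^2+24\nu^4$, so $1/(4\nu^2)\le1/\epsilon+3/2$. For this $\nu$ the hypothesis follows from $g^2\le4\epsilon/(9+37\epsilon)$. ∎

To summarize, planar hexagon fronts of Eq. (1) near onset exceed the marginal stability velocity at leading order precisely when $12\epsilon/g_2^2<r_c$. In that range their velocity is $(C(r)+o(1))|g_2|/\sqrt{12}$, with the error uniform as $t\to\infty$. The simulation of ref. [3], with $g_2=0.35$ and $\epsilon=0.01$, has $r\approx0.98$, above the threshold. The ratio $\epsilon=g_2^2/126$ would correspond there to $\epsilon\approx10^{-3}$. This comparison is only indicative, because $\delta_0$ is not explicit.

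Two questions are not settled here. Above the threshold we prove only the upper bound on the velocity. For nuclei localized in both directions we prove only upper bounds. At $\epsilon=0$ Theorem 2 gives $(3+o(1))|g_2|$, the same order as the velocity of the pushed planar front.
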